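\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Oo{\mathcal O}
\newcommand\mm{\mathfrak m}
\newcommand\Da{\mathfrak D}
\newcommand\Ha{\mathfrak H}
\newcommand\Br{\mathfrak S}
\newcommand\Tr{\mathfrak T}
\newcommand\hT{\hat{\mathfrak T}}
\newcommand\Mat{\mathbb M}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}

\title{Branches between two centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arenas and Arenas-Carmona on the maximal orders of $\Mat_2(B)$ that contain the ring of integers of a subalgebra of a local division algebra $B$. These orders form a tubular neighborhood of the tree of one centralizer inside the tree of another.
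\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a local field with residue field $\FF_q$, and let $B$ be a central division $K$-algebra of dimension $n^2$. The maximal orders of $\Mat_2(B)$ are the vertices of the Bruhat-Tits tree $\Tr(B)$. Those containing a given $\Oo_K$-order $\Ha$ span a subgraph $\Br(\Ha)$, known as the branch of $\Ha$.

For $B=K$, branches were classified in \cite{eichler} in connection with the selectivity problem. For unramified maximal subfields of a matrix algebra over $B$, they were computed by Linowitz and Shemanske \cite{LS}. The main result of Arenas and Arenas-Carmona \cite[Theorem 2.2]{AA} concerns the ring of integers $\Oo_L$ of any $K$-subalgebra $L\subseteq B$, embedded in $\Mat_2(B)$ as scalar matrices. In outline, it says:
\begin{quote}
\textit{The branch of $\Oo_L$ is a subdivision of the tree of the centralizer of $L$, with a copy of one finite tree, a rose, attached at each node.}
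\end{quote}
The full statement is Theorem \ref{main} below. We obtain it from a formula for the branch. For a subalgebra $A\subseteq B$, let $\hT(A)\subseteq\Tr(B)$ be the natural subdivided copy of $\Tr(A)$, defined in \S\ref{local}.

\begin{theorem}\label{tube}
Let $L\subseteq B$ be a $K$-subalgebra with ramification index $e$ and residual degree $f$, and let $F\subseteq L$ be an unramified extension of $K$ of degree $f$. Let $C\subseteq D$ be the centralizers in $B$ of $L$ and $F$. Then the vertices of $\Br(\Oo_L)$ are the vertices of $\hT(D)$ at distance at most $n/e$ from $\hT(C)$.
\end{theorem}

The proof has two steps, one for each generator of $\Oo_L$. For a root of unity generating $F$, an average over conjugates puts us in $D$. On $D$, the commutator with a uniformizer of $L$ measures the distance to $C$ exactly. Since $\hT(C)$ and $\hT(D)$ are subdivided regular trees, the roses are then found by comparing two valencies.

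The only earlier proof we know is the one in \cite[\S3]{AA}, which explores the branch outward from $\hT(C)$. It turns containment into a fixed point condition by means of Haar measure, finds valencies from residual representations, and uses the transitivity of $\mathrm{GL}_2(C)$ on edges. A limit argument shows that the roses are finite, and a congruence bounds their radius. Their shape is found separately in \cite[\S5]{AA}, by a lifting lemma and an induction on two symmetries. The proof below uses no measure, residual representations, ends or group actions on the tree, and it gives the shape of the roses at the same time.

We keep from \cite{AA} the model of $\Tr(B)$ by balls, the subtree $\hT(C)$, and the dimension count in Lemma \ref{cent}. Their short proofs are included. The splitting of $L$ into $F$ and a uniformizer also occurs there, in Figure 2 and Lemma 5.1, and the congruence just mentioned is a form of (\ref{comm}) below. Our averaging step is Maschke's trick, and its conclusion is an elementary case of the theorem of Broussous and Lemaire on buildings of centralizers \cite{BL}. Our distance formula (\ref{dist}) is analogous to the commutator estimates for minimal elements in \cite[\S1.4]{BK}. Recently Xie \cite[\S2.3]{Xie} used \cite{BL} and the centralizer of the maximal unramified subfield for a different family of orders, the rings of integers of separable maximal subfields of $\Mat_N(B)$. We do not rely on any of these results.

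As an application, we recover \cite[Theorem 1.1]{AA} without its hypothesis on a subfield of index $2$. For separable field extensions this is already contained in \cite[Proposition 2.10]{Xie}.

\begin{theorem}\label{maxcomm}
Let $E\subseteq\Mat_2(B)$ be a commutative semisimple subalgebra of dimension $2n$. If $E$ is not a field, then $\Br(\Oo_E)$ is a doubly infinite path. If $E$ is a field with ramification index $e$, then $\Br(\Oo_E)$ is a single vertex for odd $e$, and a path of length $2n/e$ for even $e$.
\end{theorem}

\section{Subdivisions and roses}

We use the terminology of \cite{AA}. The subdivision $\Gamma/f$ of a graph $\Gamma$ is obtained by replacing each edge with a path of length $f$. Nodes are the vertices with at least three neighbors. A $(t,r)$-rose is a rooted tree whose root, called the center, has valency $t$ and lies within distance $r$ of every vertex. A rose is attached to a vertex by gluing its center there.

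\begin{theorem}[Arenas and Arenas-Carmona]\label{main}
Let $L\subseteq B$ be a $K$-subalgebra with centralizer $C$, ramification index $e$ and residual degree $f$. Put $e'=n/e$. Then $\Br(\Oo_L)$ is isomorphic to $\Tr(C)/f$ with a copy of the same $(q^n-q^{e'},e')$-rose attached to each node.

In this rose, a vertex at distance $d$ from the center, where $0<d<e'$, has valency $q^n+1$ if $f$ divides $d$, and valency $2$ otherwise.
\end{theorem}

The first paragraph is \cite[Theorem 2.2]{AA}. The second determines the rose, and is the result of \cite[\S5]{AA}. The algebra $L$ may be non-commutative or wildly ramified, and $K$ may have any characteristic.

\section{Local geometry of centralizers}\label{local}

We need the following textbook facts \cite[\S7 and \S\S12--14]{reiner}.
\begin{itemize}
\item The normalized valuation $v:B^*\to\ZZ$ satisfies $v(K^*)=n\ZZ$. The residue field of $B$ is $\FF_{q^n}$, and conjugation by a uniformizer induces a generator $\sigma$ of $\mathrm{Gal}(\FF_{q^n}/\FF_q)$.
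\item Every $K$-subalgebra $A\subseteq B$ is a division algebra, closed in $B$, of dimension $e(A/K)f(A/K)$. Here $e(A/K)=[v(A^*):n\ZZ]$, and $f(A/K)$ is the degree over $\FF_q$ of the residue field of $A$.
\item The centralizer of $A$ in $B$ has dimension $n^2/\dim_KA$.
\end{itemize}
Write $\mm^r=\{x\in B\mid v(x)\geq r\}$ for $r\in\ZZ$, and $[x,y]=xy-yx$. A bar denotes reduction modulo $\mm=\mm^1$, and $\pi_A$ is a uniformizer of $A$. We keep the notation of Theorem \ref{main}, so that $v(\pi_L)=e'$.

As the residue field is commutative, conjugation by $x\in B^*$ induces $\sigma^{v(x)}$ on it. For $u\in\Oo_B$, the identity $[x,u]=(xux^{-1}-u)x$ therefore gives
\begin{equation}\label{comm}
v([x,u])=v(x)\qquad\text{whenever }\sigma^{v(x)}(\bar u)\neq\bar u.
\end{equation}

\begin{lemma}\label{cent}
The centralizer $C$ has value group $f\ZZ$ and residue field $\FF_{q^{e'}}$.
\end{lemma}

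\begin{proof}
Any $x\in C^*$ commutes with $\Oo_L$, so $\sigma^{v(x)}$ fixes $\FF_{q^f}$ pointwise and $f\mid v(x)$. Any $u\in\Oo_C$ commutes with $\pi_L$, so $\sigma^{e'}$ fixes $\bar u$ and $\bar u\in\FF_{q^{e'}}$. Hence $e(C/K)\leq n/f$ and $f(C/K)\leq e'$. Both are equalities, because $\dim_KC=n^2/(ef)=(n/f)e'$.
\end{proof}

The maximal orders of $\Mat_2(B)$ are the endomorphism rings of the right $\Oo_B$-lattices in the column space $B^2$. They correspond bijectively to the classes of lattices under right multiplication by $B^*$, and the neighbors of a lattice are given by its $q^n+1$ maximal sublattices \cite[\S17]{reiner}, \cite[\S II.1]{serre}. To a ball $U=a+\mm^r$, said to have level $r$, we associate the lattice
$$\Lambda_U=\binom a1\Oo_B+\binom{\mm^r}0=\left\{\binom xy\;\middle|\; y\in\Oo_B,\ x-ay\in\mm^r\right\}$$
and its endomorphism ring $\Da_U$. Each class has exactly one member $\Lambda$ whose second coordinates make up $\Oo_B$. This member contains a vector $\binom a1$ and meets the first axis in some $\mm^r$, so it is $\Lambda_U$ for a unique ball, namely $U=\{b\mid\binom b1\in\Lambda\}$. Thus the vertices of $\Tr(B)$ are the balls. The parent $a+\mm^{r-1}$ of $U$ and its $q^n$ children, the sub-balls of level $r+1$, are neighbors of $U$, and by counting there are no others.

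A scalar matrix $\lambda\in\Oo_B$ preserves $\binom{\mm^r}0$ and sends $\binom a1$ to $\binom{\lambda a}\lambda$. Hence
\begin{equation}\label{crit}
\lambda\in\Da_{a+\mm^r}\iff v([\lambda,a])\geq r.
\end{equation}

For a subalgebra $A\subseteq B$, let $\hT(A)$ be the subgraph spanned by the balls that meet $A$. It is closed under taking parents. So it is a subtree, and the shortest path to it from any ball runs through successive parents.

\begin{lemma}\label{sub}
Suppose that $v(A^*)=f\ZZ$ and that the residue field of $A$ has $Q$ elements. A vertex of $\hT(A)$ has $Q$ children in $\hT(A)$ if $f$ divides its level, and one otherwise. Moreover, $\hT(A)\cong\Tr(A)/f$.
\end{lemma}

\begin{proof}
For $a\in A$, the children of $a+\mm^r$ that meet $A$ correspond to the elements of $(A\cap\mm^r)/(A\cap\mm^{r+1})$, which gives the count. The map $U\mapsto U\cap A$ identifies the vertices whose level is divisible by $f$ with the balls of $A$. A ball of $A$ and its parent in $A$ correspond to nested balls that are $f$ levels apart, which gives the isomorphism.
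\end{proof}

\section{Proof of Theorem \ref{tube} and Theorem \ref{main}}

A field $F$ as in Theorem \ref{tube} always exists: take the maximal unramified subextension of $K(w)$, where $w\in\Oo_L$ lifts a generator of $\FF_{q^f}^*$. Applied to $F$, Lemma \ref{cent} shows that $D$ has residue field $\FF_{q^n}$ and value group $f\ZZ$, the same value group as $C$.

\begin{proof}[Proof of Theorem \ref{tube}]
Write $F=K(\zeta)$, where $\zeta$ is a root of unity of order $N=q^f-1$. The products $\zeta^i\pi_L^j$ span $\Oo_L$ modulo $\pi_K$, so they span $\Oo_L$ over $\Oo_K$ by Nakayama's lemma. We must therefore find the balls $U=a+\mm^r$ for which $\Da_U$ contains both $\zeta$ and $\pi_L$.

If $\zeta\in\Da_U$, then $\zeta a\zeta^{-1}\equiv a\pmod{\mm^r}$ by (\ref{crit}). As $N$ is a unit, the average
$$\frac1N\sum_{i=0}^{N-1}\zeta^ia\zeta^{-i}$$
lies in $U$. It commutes with $\zeta$, so $U$ meets $D$. Conversely, if $U$ meets $D$ we can take $a\in D$, and then $\zeta\in\Da_U$ by (\ref{crit}). Thus $\zeta\in\Da_U$ if and only if $U$ lies in $\hT(D)$.

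Now let $a\in D$. We claim that
\begin{equation}\label{dist}
v([\pi_L,a])=e'+\max_{c\in C}v(a-c).
\end{equation}
Both sides are infinite if $a\in C$. Otherwise the maximum is finite and attained at some $c$, since $C$ is closed. As $v(D^*)=v(C^*)$, we can write $a-c=uc'$ with $c'\in C^*$ and $u\in\Oo_B^*$. The residue $\bar u$ is not that of an element $u_0\in\Oo_C$, for then $c+u_0c'$ would be closer to $a$ than $c$ is. By Lemma \ref{cent}, this means that $\sigma^{e'}(\bar u)\neq\bar u$. By (\ref{comm}), the element $[\pi_L,a]=[\pi_L,u]c'$ has valuation $e'+v(c')=e'+v(a-c)$, as claimed.

By (\ref{crit}) and (\ref{dist}), we have $\pi_L\in\Da_U$ if and only if $a+\mm^{r-e'}$ meets $C$. This says that $U$ lies within distance $e'$ of $\hT(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cent} and \ref{sub}, we have $\hT(C)\cong\Tr(C)/f$, and its nodes are its vertices of level divisible by $f$. A node has $q^{e'}$ children in $\hT(C)$ and $q^n$ in $\hT(D)$. Any other vertex of $\hT(C)$ has the same single child in both trees. So $\hT(D)$ is obtained from $\hT(C)$ by giving each node $q^n-q^{e'}$ new children, together with all their descendants in $\hT(D)$. A new vertex at distance $d$ from its node has level congruent to $d$ modulo $f$. It therefore has $q^n$ children in $\hT(D)$ if $f\mid d$, and one otherwise. By Theorem \ref{tube}, the branch consists of $\hT(C)$ and the new vertices with $d\leq e'$.
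\end{proof}

\section{A further application and an example}

\begin{proof}[Proof of Theorem \ref{maxcomm}]
If $E$ is not a field, we may assume after conjugation that it contains $\mathrm{diag}(1,0)$. This idempotent lies in $\Da_{a+\mm^r}$ only if $a\in\mm^r$. Conversely, $\Oo_E$ commutes with it, so $\Oo_E$ consists of integral diagonal matrices and lies in every $\Da_{\mm^r}$. The branch is the path formed by the balls $\mm^r$, $r\in\ZZ$.

Now let $E$ be a field, with residual degree $f=2n/e$. The order $\Oo_E$ preserves some lattice $\Lambda$. If it preserves a lattice $\Lambda'$ in another class, scale $\Lambda'$ to lie in $\Lambda$ but not in $\Lambda\mm$. Its image in $\Lambda/\Lambda\mm$ is an invariant line. This gives an $\Oo_K$-algebra map $\Oo_E\to\FF_{q^n}$, so $f\mid n$ and $e$ is even. The case of odd $e$ follows.

If $e$ is even, then $f\mid n$. By the Skolem-Noether theorem, we may assume that the maximal unramified subextension $F$ of $E$ lies in $B$. Let $D$ be its centralizer in $B$, so that $v(D^*)=f\ZZ$. Then $\Oo_E=\Oo_F[g]$ for a uniformizer $g\in\Mat_2(D)$ of $E$.

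Choose an $\Oo_E$-stable $\Oo_D$-lattice $M\subseteq D^2$. The module $M/g^eM=M/\pi_KM$ has length $2n/f=e$, so $M/gM$ has length one. Also $g^2M\subseteq M\pi_D$, since $g$ is nilpotent on the plane $M/M\pi_D$. Hence any $y\in M\setminus gM$ gives a basis $y,gy$ of $M$. Passing to this basis leaves $F$ unchanged and gives
$$g=\begin{pmatrix}0&\alpha\\1&\beta\end{pmatrix},\qquad v(\alpha)=f\leq v(\beta).$$
By Theorem \ref{tube} for $L=F$, the orders containing $\Oo_F$ are the $\Da_{a+\mm^r}$ with $a\in D$. Such an order contains $g$ if and only if
$$a\in\Oo_D\qquad\text{and}\qquad 0\leq r\leq v\big(\alpha-a(a+\beta)\big).$$
The last valuation is $0$ if $a$ is a unit. Otherwise $v(a)\geq f$, and that valuation is $f$. So the branch consists of the balls $\mm^r$ with $0\leq r\leq f$.
\end{proof}

\begin{example}
For $L=B$ we have $C=K$ and $e'=1$, while $D=F$ is an unramified maximal subfield. Thus $\Br(\Oo_B)$ is the neighborhood of radius one of $\Tr(K)/n$ in $\Tr(F)/n$. For $n=q=2$, each node has five neighbors, two of which are leaves, in agreement with \cite[Figure 2]{AA}.
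\end{example}

\end{document}
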